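\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cont}{\mathfrak c}
\newcommand{\hull}[1]{\langle#1\rangle}

\begin{document}

\title[A Precompact Group without Separable Quotients]{A Short Construction of a Precompact Group without Non-trivial Separable Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Banach--Mazur problem on separable quotients has a counterpart for topological groups. Leiderman, Morris and Tkachenko settled it for precompact groups by constructing an uncountable dense subgroup of $\T^\cont$ whose countable subgroups are $h$-embedded and closed and whose uncountable subgroups are dense. Such a group has no non-trivial separable quotient. We give a short proof of their theorem, in which one formula replaces the transfinite recursion and the pigeonhole principle replaces the computation of kernels. The same group yields short proofs of their results on arbitrary powers and on $G_\sigma$-groups.
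\end{abstract}

\maketitle

\section{Introduction}

\noindent
One way to study a large object is through its small quotients, provided that it has any. Stefan Banach and Stanis\l aw Mazur asked whether each infinite-dimensional Banach space has a separable quotient of infinite dimension. A recent preprint \cite{OpenAI} announces that this is independent of ZFC, relative to the consistency of a measurable cardinal. Arkady Leiderman, Sidney Morris and Mikhail Tkachenko \cite{LMT} carried the question over to topological groups. They obtained positive answers for compact groups and, more generally, for pseudocompact groups. The next case is the following.

\begin{problem}\label{Pr}
\textbf{Separable Quotient Problem for Precompact Groups.}
Must an infinite precompact group admit a separable quotient group with more than one element?
\end{problem}

Their main theorem says that it need not. It is Theorem~4.5 in the preprint of July 2017, whose numbering we follow, and Theorem~3.5 in the journal.

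\begin{thm}\label{Th:LMT}\cite{LMT}
Some uncountable dense subgroup $G$ of $\T^\cont$ has the following properties:
\begin{itemize}
\item[(a)] all countable subgroups of $G$ are $h$-embedded and closed in $G$;
\item[(b)] all uncountable subgroups of $G$ are dense in $G$;
\item[(c)] no non-trivial quotient group of $G$ is separable.
\end{itemize}
\end{thm}

In \cite{LMT} a free abelian group is embedded in $\T^\cont$ by means of $\cont$ characters. Each has prescribed values on countably many generators and independent values on the others. The characters are chosen by a recursion of length $\cont$, subject to four conditions, which keeps the new values independent of the prescribed and the earlier ones. Prescribing coordinates on countable sets is an older device, found in the work of Dmitri Shakhmatov \cite{Sh} and of Tkachenko \cite{Tk}.

Dekui Peng \cite[Theorem~2.1]{Peng} obtained a group satisfying (c) with no recursion. He fixes the independent values in advance and lets each character vanish on a small set of generators. His group does not satisfy (a): its continuous characters all take values in a torsion-free subgroup of $\T$, so no infinite cyclic subgroup is $h$-embedded.

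Li-Hong Xie and Jiang Yang \cite{XY} recently constructed two groups which satisfy Theorem~\ref{Th:LMT} and are also Baire and reflexive. One is connected, and is built by a recursion. The other is free abelian, and its independent values are selected from dense $G_\delta$-sets. We do not claim these additional properties.

Our proof keeps the scheme of \cite{LMT} and, like Peng's, fixes the independent values beforehand. What we add is the observation that \emph{arbitrary} prescribed values may then be written over them, with no compatibility condition at all. The reason is that, for any finitely many coordinates, an uncountable subgroup contains a non-zero element which involves none of the overwritten generators. This one element proves density.

\smallskip
\noindent\textbf{Terminology and Basic Facts.}\quad
Topological groups are Hausdorff, quotient groups carry the quotient topology, and finite sets count as countable. We put $\cont=2^\omega$ and write $\T=\R/\Z$ additively. The subgroup generated by a set $S$ is $\hull S$. A \emph{character} is a homomorphism to $\T$, continuous or not. A subgroup $C$ of a topological abelian group $G$ is \emph{$h$-embedded} if each character of $C$ is the restriction of a continuous character of $G$. We call a family $(t_j)$ in $\T$ \emph{independent} if a finite sum $\sum n_jt_j$ with integer coefficients vanishes only when all $n_j$ do. The proof of Theorem~\ref{Th:LMT} uses three textbook facts.
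\begin{itemize}
\item[(i)] $\T$ contains an independent family of size $\cont$. (Take a Hamel basis of $\R$ over $\mathbb Q$ containing $1$, delete $1$, and reduce modulo $\Z$.)
\item[(ii)] If $C$ is a subgroup of an abelian group $A$, then each character of $C$ extends to $A$, because $\T$ is divisible. Applied to cyclic subgroups of $A/C$, this gives for each $a\in A\setminus C$ a character of $A$ which vanishes on $C$ but not at $a$.
\item[(iii)] (Kronecker's theorem.) If a subgroup $D$ of $\T^J$ is not dense, then there are a finite set $F\subset J$ and integers $(n_j)_{j\in F}$, not all zero, such that $\sum_{j\in F}n_jy(j)=0$ for all $y\in D$. (See \cite[\S23]{HR}.) \qed
\end{itemize}

\section{An Explicit Precompact Counterexample}\label{Sec:main}

\noindent
In this section we define the group and prove Theorem~\ref{Th:LMT}.

Let $A$ be the free abelian group on a set $X$ of size $\cont$. Let $P$ be the set of all functions $p\colon Y_p\to\T$ whose domain $Y_p$ is a countable subset of $X$. Then $|P|=\cont^\omega=\cont$, so by (i) there is an independent family $(t_{x,p})_{x\in X,\,p\in P}$ in $\T$. For $p\in P$, define a character $f_p$ of $A$ by
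\begin{equation}\label{Eq}
f_p(x)=\begin{cases}
p(x)&\text{if }x\in Y_p,\\
t_{x,p}&\text{if }x\in X\setminus Y_p.
\end{cases}
\end{equation}
Put $f=(f_p)_{p\in P}\colon A\to\T^P$, and give $G=f(A)$ the subspace topology.

\begin{thm}\label{Th:main}
The homomorphism $f$ is injective, and $G$ is an uncountable dense subgroup of $\T^P\cong\T^\cont$ with properties {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{Th:LMT}.
\end{thm}

\begin{proof}
(a) \emph{On any countable set $S\subset A$, any character $\chi$ of $A$ agrees with some $f_p$.} Indeed, choose a countable $Y\subset X$ with $S\subset\hull Y$, and take $p=\chi|_Y$.

Let $C$ be a countable subgroup of $A$. By (ii) and the preceding observation, each character of $C$ is the restriction of some $f_p$. Likewise, taking $S=C\cup\{a\}$, for each $a\in A\setminus C$ some $f_p$ vanishes on $C$ but not at $a$. The case $C=\{0\}$ shows that $f$ is injective. From now on we identify $A$ with $G$, so that the $f_p$ are the coordinate projections and are continuous. The two statements just proved then show that $C$ is $h$-embedded and closed.

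\smallskip
(b) Let $D$ be an uncountable subgroup of $G$. Let $F\subset P$ be finite and let $(n_p)_{p\in F}$ be integers, not all zero. The set $Y=\bigcup_{p\in F}Y_p$ is countable, so the projection of $G=\hull Y\oplus\hull{X\setminus Y}$ onto the countable group $\hull Y$ is not injective on $D$. Hence $D$ contains a non-zero element $a=\sum_{x\in X\setminus Y}m_xx$. By \eqref{Eq} and independence,
\[
\sum_{p\in F}n_pf_p(a)=\sum_{p\in F}\ \sum_{x\in X\setminus Y}n_pm_x\,t_{x,p}\neq0,
\]
since some product $n_pm_x$ is non-zero. By (iii), $D$ is dense in $\T^P$. In particular $D$ is dense in $G$, and $G$ is dense in $\T^P$.

\smallskip
(c) Let $N$ be a proper closed subgroup of $G$. By (b), $N$ is countable. If $G/N$ were separable, it would have a countable dense subgroup. The preimage of this subgroup in $G$ would be countable, hence closed by (a), and also dense, as the quotient map is open. So $G$ would be countable, which it is not.
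\end{proof}

\begin{rem}
The recursion in \cite{LMT} ensures that the kernel of $\sum n_pf_p$ is \emph{contained in} $\hull Y$. Formula \eqref{Eq} makes no attempt to achieve this. It gives only that the kernel \emph{meets $\hull{X\setminus Y}$ trivially}, which is all that (b) requires. The passage from $h$-embedded to closed (compare \cite[Proposition~2.1]{ACDT}) and the deduction of (c) (compare \cite{LMT,XY}) are the usual ones.
\end{rem}

The proof of Theorem~\ref{Th:LMT} is complete. As noted in \cite[Corollary~4.6]{LMT}, precompact groups are $\R$-factorizable \cite[Corollary~8.1.17]{AT} and metrizable precompact groups are separable. So $G$ is also an $\R$-factorizable group with no non-trivial separable or metrizable quotient.

The example of \cite{LMT} is known to be zero-dimensional, and we check that this feature has not been lost.

\begin{prop}\label{Pr:zero}
The group $G$ has a base of clopen sets.
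\end{prop}

\begin{proof}
Fix $p\in P$ and put $T_p=\hull{t_{x,p}:x\in X}$. By \eqref{Eq}, $f_p(G)$ meets only countably many cosets of $T_p$. For a fixed $q\ne p$, the uncountably many elements $t_{x,q}$ lie in distinct cosets of $T_p$. So $f_p(G)$ is a proper subgroup of the circle. It therefore has empty interior, and hence a base of clopen sets. The same is then true of the subspace $G$ of $\prod_{p\in P}f_p(G)$.
\end{proof}

By a theorem of Shakhmatov, a precompact group with a base of clopen sets has covering dimension zero (see \cite[Section~8.8]{AT}). Thus $\dim G=0$ as well.

\section{Powers, $G_\sigma$-Groups and Connected Groups}

\noindent
Here we obtain, for the group $G$ of Section~\ref{Sec:main}, the conclusions of Theorems~4.11, 4.13 and~4.14 of \cite{LMT}. The first lemma plays the role of Claim~3 of that paper. Integer forms with countable image on a closed subgroup, which drive the proof after it, are also used in \cite{XY} to describe the closed subgroups of finite powers.

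\begin{lemma}\label{Le}
For each finite $F\subset P$, the homomorphism $\Phi\colon G^F\to\T$ given by $\Phi((a_p)_{p\in F})=\sum_{p\in F}f_p(a_p)$ has countable kernel.
\end{lemma}

\begin{proof}
Put $Y=\bigcup_{p\in F}Y_p$ and $B=\hull{X\setminus Y}$. The map $\Phi$ takes the natural basis of $B^F$ to the independent family $(t_{x,p})_{x\in X\setminus Y,\,p\in F}$. So $\ker\Phi$ meets $B^F$ trivially, and embeds in the countable group $G^F/B^F\cong\hull Y^F$.
\end{proof}

\begin{thm}\label{Th:pow}
Let $\tau\geq1$ be a cardinal and $H$ a dense subgroup of $G^\tau$, for instance $G^\tau$ itself. Then no non-trivial quotient group of $H$ is separable.
\end{thm}

\begin{proof}
Let $N$ be a proper closed subgroup of $H$. Then $N$ is not dense in $\T^{P\times\tau}$. By (iii) there are finite sets $F\subset P$ and $I\subset\tau$ and integers $(n_{p,i})_{p\in F,\,i\in I}$, with some $n_{q,j}\ne0$, such that
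\[
\sum_{p\in F}f_p(L_p(y))=0\ \text{ for all }y\in N,
\qquad\text{where }L_p(y)=\sum_{i\in I}n_{p,i}\,y_i.
\]
Each $L_p\colon G^\tau\to G$ is a continuous homomorphism, and $L_q(N)$ is countable by Lemma~\ref{Le}.

Suppose that $H/N$ is separable. Then for some countable subgroup $S$ of $H$ the group $N+S$ is dense in $H$, and so in $G^\tau$. The subgroup $L_q(N+S)$ of $G$ is countable, hence closed, so by continuity it equals $L_q(G^\tau)$. But $L_q(G^\tau)$ contains $n_{q,j}G$, which is uncountable since $G$ is torsion-free. This is a contradiction.
\end{proof}

In \cite{LMT} a \emph{$G_\sigma$-group} is one in which some dense subgroup is a strictly increasing countable union of closed subgroups.

\begin{corollary}\label{Cor}
For each cardinal $\tau\geq\cont$, some precompact abelian group $H$ of weight $\tau$ is the union of a strictly increasing sequence of closed subgroups and has no non-trivial separable quotient group.
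\end{corollary}

\begin{proof}
Let $H$ consist of the elements of $G^\tau$ with finite support. It is dense in $G^\tau$, so Theorem~\ref{Th:pow} applies. It is also dense in $\T^{P\times\tau}\cong\T^\tau$, so its weight is $\tau$. The required closed subgroups are $H_n=\{y\in H: y_i=0\text{ whenever }n\leq i<\omega\}$, for $n\in\omega$.
\end{proof}

The four general problems of \cite{LMT} concern groups that are not totally disconnected, so a zero-dimensional group does not by itself answer them. Locally compact and precompact counterexamples are given in \cite{Peng} and \cite{XY}, respectively. If no compactness condition is wanted, the following analogue of the finitary alternating group suffices. We claim no novelty for it.

\begin{example}\label{Ex}
Let $S$ be an uncountable set. For each finite $F\subset S$ of odd size at least $3$, let $SO(\R^F)$ act on the real Hilbert space $\ell^2(S)$, fixing the coordinates outside $F$. These groups are connected, and simple as abstract groups \cite[Chapter~V]{Artin}. So their directed union $R$, with the operator norm topology, is connected and simple. Fix $s_0\in S$. The operators which change the signs of exactly the two coordinates $s_0$ and $s$, for $s\neq s_0$, belong to $R$ and are at mutual distance $2$. Hence $R$ is not separable, and its only non-trivial quotient group is $R$ itself. \qed
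\end{example}

\section{Conclusion}

\noindent
The table shows where each result is recovered and what the two proofs use.

\begin{center}
\small
\begin{tabular}{|p{2.2cm}|p{4.5cm}|p{4.2cm}|}
\hline
\textbf{Result of \cite{LMT}} & \textbf{Proof there} & \textbf{Proof here}\\
\hline
Theorem 4.5 & Four lemmas, a recursion of length $\cont$ with four conditions, two algebraic claims, and a separate density argument & Theorem~\ref{Th:main}: formula \eqref{Eq}, facts (i)--(iii), and the pigeonhole principle\\
\hline
Theorems 4.11 and 4.13 & Four further lemmas, auxiliary quotient topologies, and a reduction to finite powers & Lemma~\ref{Le} and Theorem~\ref{Th:pow}, for all powers at once\\
\hline
Theorem 4.14 & Comparison of the quotients of a group and of a dense subgroup & Corollary~\ref{Cor}, a special case of Theorem~\ref{Th:pow}\\
\hline
\end{tabular}
\end{center}

\end{document}
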